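\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\def\x{\times}
\def\cl{{\rm cl}}
\def\scl{{\rm scl}}

\begin{document}

\title[Intersecting sections of surface bundles]
{Intersecting sections of surface bundles \\ and commutator lengths of Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two sections of a genus--$g$ surface bundle over a genus--$h$ surface which meet in $s$ points have algebraic intersection number at most $4h-4+s$, whatever the multiplicities of these points. The bound is attained for all $g\geq 2$, $h\geq 1$ and $s\geq 1$. We deduce that, in every genus $g\geq 2$, the $n$-th power of the Dehn twist about a curve enclosing two marked points has commutator length $\lceil (|n|+3)/4\rceil$ in the pure mapping class group, so that this twist has stable commutator length $1/4$. We also obtain exact values for half twists, for a rank three group of multitwists, and in surface braid groups, together with a lower bound for the number of coincidences of two maps between surfaces.
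\end{abstract}

\maketitle

\section{Introduction}

A relation in a mapping class group describes a family of surfaces, and an inequality satisfied by such families bounds the number of commutators in the relation. Endo and Kotschick \cite{EK} and Korkmaz \cite{Kork} proved in this way that Dehn twists have positive stable commutator length. The mapping classes with positive stable commutator length have since been characterized \cite{BBF}, and there are many estimates for twists (see for instance \cite{CMS, MY}). Exact values are much harder to find, since they require a sharp inequality.

One such inequality concerns a single section $S$ of a $\Sigma_g$--bundle over $\Sigma_h$, with $g\geq2$ and $h\geq1$. Its self-intersection satisfies $|[S]^2|\leq 2h-2$ \cite{BKM, Bow}. Baykur, Korkmaz and Monden \cite{BKM} constructed \emph{maximal sections}, those with $[S]^2=2h-2$, and concluded that the twist about a boundary component has stable commutator length $1/2$. That twist is central, and it only records the normal framing of the section.

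The subject of this article is the corresponding problem for \emph{two} sections. How large can their intersection number be if they meet in just one point, or in just $s$ points? There is no local restriction, as the graphs of $0$ and $z^n$ show. We give the global answer, which does not depend on the fiber genus or on the monodromy.

\begin{theorem}\label{thm:A}
Let $g\geq 2$ and $h\geq 1$. If two sections $S_1,S_2$ of a $\Sigma_g$--bundle over $\Sigma_h$ have at most $s$ points in common, then
\[
\big|\,[S_i]^2-[S_1]\cdot[S_2]\,\big|\leq 2h-2+s \quad (i=1,2)
\qquad\text{and}\qquad
\big|\,[S_1]\cdot[S_2]\,\big|\leq 4h-4+s .
\]
For every $g\geq 2$, $h\geq 1$ and $s\geq 1$, there is such a bundle with two maximal sections for which all of these inequalities are equalities.
\end{theorem}

\noindent The monodromy around a point where two sections meet is a power of the Dehn twist about a curve enclosing two marked points. This twist is not central, and the proof of Theorem~\ref{thm:A} determines the commutator lengths of all its powers.

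\begin{theorem}\label{thm:B}
Let $\Sigma$ be a compact connected oriented surface of genus $g\geq2$, possibly with boundary, and with $k\geq 2$ marked points. Let $c$ bound a disk containing exactly two of them. In the pure mapping class group of $\Sigma$,
\[
\cl(t_c^n)=\left\lceil \frac{|n|+3}{4}\right\rceil \quad\text{for all } n\neq 0,
\qquad\text{and}\qquad \scl(t_c)=\frac14 .
\]
\end{theorem}

\noindent We know of no earlier exact computation in arbitrary genus for a Dehn twist about a curve which is not boundary parallel. Three further computations are made in Section~\ref{sec:cl}. When the marked points of a closed surface may be permuted, a half twist has stable commutator length $1/(4k)$, provided $k$ is even and $g\geq k$ (Theorem~\ref{thm:half}). On a surface of genus $g\geq4$ with two boundary components, we find the stable commutator length of every multitwist about the boundary of a pair of pants containing both of them (Theorem~\ref{thm:multi}). In the pure braid group of $\Sigma_g$ on two strands, we find the commutator length of every power of the full twist (Theorem~\ref{thm:braid}). Our lower bounds come from forgetting marked points, and they do not determine the stable commutator length of a Dehn twist on a closed surface without marked points.

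Theorem~\ref{thm:A} has content even for product bundles. For two maps $f_1,f_2\colon\Sigma_h\to\Sigma_g$, let $L(f_1,f_2)$ be the Lefschetz coincidence number, that is, the intersection number of their graphs. The graph of $f_i$ has self-intersection $\chi(\Sigma_g)\deg f_i$, so we get:

\begin{corollary}\label{cor:coin}
Let $g\geq2$ and $h\geq1$. Any two maps $f_1,f_2\colon\Sigma_h\to\Sigma_g$ agree in at least
\[
\big|\,L(f_1,f_2)-\chi(\Sigma_g)\deg f_1\,\big|+\chi(\Sigma_h)
\]
points.
\end{corollary}

\noindent Two special cases are classical. When $f_1$ is the identity, the bound follows from the fixed point inequalities of Jiang and Guo \cite{JG} and Jiang \cite{J}, which hold even for the Nielsen number. When $f_2$ is constant, it is the bound on the number of roots found by Bogatyi, Gon\c{c}alves and Zieschang \cite{BGZ}.

The inequalities of Theorem~\ref{thm:A} are proved in Section~\ref{sec:prelim}. We apply the Milnor--Wood inequality to the circle at infinity of the fiber twice, once with the second section deleted and once with it forgotten. The use of this circle to study a single section goes back to Morita \cite{Mor} and Smith \cite{Smith}. The examples are built in Section~\ref{sec:construction}, by bending one maximal section in two different ways along a tree of tori.

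\section{Preliminaries}\label{sec:prelim}

\subsection{Pairs of sections and their monodromy} \

All surfaces and bundles are oriented. We write $\Sigma_{g,k}^b$ for the compact surface of genus $g$ with $k$ marked points and $b$ boundary components, and $\Gamma_{g,k}^b$ for its pure mapping class group, in which the marked points and the boundary are fixed pointwise. An index $k$ or $b$ equal to zero is omitted. The right Dehn twist about $c$ is $t_c$, and a \emph{multitwist} is a product of powers of twists about disjoint curves.

For $x$ in the commutator subgroup of a group, $\cl(x)$ is the least number of commutators with product $x$, and $\scl(x)=\lim\cl(x^n)/n$. If only a power $x^m$, $m\geq 1$, lies in the commutator subgroup, one sets $\scl(x)=\scl(x^m)/m$. Bavard's duality theorem \cite{Ba, Cal} states that
\begin{equation}\label{eq:bavard}
\scl(x)=\sup_\phi\frac{|\phi(x)|}{2D_\phi},
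\end{equation}
where $\phi$ ranges over the homogeneous quasimorphisms with defect $D_\phi>0$. Every such $\phi$ is conjugation invariant and is additive on commuting elements.

Let $F$ be a compact connected surface of genus at least two, and let $X\to\Sigma_h$ be an $F$--bundle whose structure group fixes $\partial F$ pointwise. Sections are continuous, take values in the interiors of the fibers, and are identified with their images. The self-intersection of a section is the Euler number of the vertical tangent bundle along it. Let $F^\circ$ be obtained from $F$ by removing two open disks, and call the new boundary components $\delta_1,\delta_2$. The twists $t_{\delta_1},t_{\delta_2}$ are central in the mapping class group of $F^\circ$.

\begin{lemma}\label{lem:dictionary}
Let $S_1,S_2$ be sections of $X$ with at most $s$ common points. Put $a_i=[S_i]^2$ and $n=[S_1]\cdot[S_2]$. Then there are curves $c_1,\dots,c_s$ in $F^\circ$, each bounding a pair of pants with $\delta_1$ and $\delta_2$, and integers $n_1,\dots,n_s$ with sum $n$, such that
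\begin{equation}\label{eq:relation}
t_{\delta_1}^{\,a_1-n}\;t_{\delta_2}^{\,a_2-n}\;t_{c_1}^{n_1}\cdots t_{c_s}^{n_s}
\end{equation}
is a product of $h$ commutators in the mapping class group of $F^\circ$.
\end{lemma}

\begin{proof}
Choose disjoint small disks $D_0,D_1,\dots,D_s$ in the base so that the sections meet only over the centers of $D_1,\dots,D_s$, and trivialize $X$ over each disk. Frame the vertical tangent bundle along each $S_i$ over the complement of the interior of $D_0$. Away from all the disks we have two disjoint framed sections, and hence a monodromy in the mapping class group of $F^\circ$. The monodromies around the $s+1$ boundary circles, suitably based and ordered, multiply to a product of $h$ commutators.

Turning a disk in $F$ once counterclockwise produces the twist about its boundary to a power $\epsilon=\pm1$, which depends only on our conventions. Along $\partial D_0$, the framing of $S_i$ turns $a_i$ times relative to a framing which extends over $D_0$. So the monodromy there is $(t_{\delta_1}^{a_1}t_{\delta_2}^{a_2})^\epsilon$.

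Over $D_j$, $j\geq1$, both sections lie in a small disk $E\subset F$. Along $\partial D_j$ their difference winds $n_j$ times, where $n_j$ is the local intersection number, and the framings do not turn. This loop of framed pairs is homotopic to the one obtained by turning $E$ through $n_j$ full turns and then turning each of the two framings back $n_j$ times. Its monodromy is therefore $(t_{c_j}t_{\delta_1}^{-1}t_{\delta_2}^{-1})^{\epsilon n_j}$, where $c_j$ is the curve $\partial E$ transported to the reference fiber.

We have $\sum n_j=n$. Multiplying the monodromies gives \eqref{eq:relation}, after inverting the relation if $\epsilon=-1$ and renumbering the curves.
\end{proof}

\subsection{Background results and the upper bound} \

Let $\mathcal H$ be the group of homeomorphisms of $\R$ which commute with $x\mapsto x+1$. We use the Milnor--Wood inequality in the following form \cite{Wood, EHN}: \emph{if $f$ is a product of $h\geq1$ commutators in $\mathcal H$, then $f(x)-x<2h-1$ for some $x\in\R$.}

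\begin{proposition}\label{prop:MW}
Let $\Sigma$ be a compact connected surface with $\chi(\Sigma)<0$ and with a boundary component $\delta$. Let $w_1,\dots,w_s$, $s\geq0$, be multitwists, none of whose curves is parallel to $\delta$. If $t_\delta^m w_1\cdots w_s$ is a product of $h\geq1$ commutators, then
\[
|m|\leq 2h-2+s.
\]
\end{proposition}

\begin{proof}
We recall the Nielsen--Thurston action; see \cite{SW}. Give $\Sigma$ a hyperbolic metric with geodesic boundary. Its universal cover compactifies to a closed disk. Fix a lift $\tilde\delta$ of $\delta$, and let $\ell$ be the complement of the closure of $\tilde\delta$ in the boundary of this disk. A diffeomorphism fixing $\partial\Sigma$ pointwise has a unique lift fixing $\tilde\delta$ pointwise, and the action of this lift on the line $\ell$ depends only on the mapping class. The central element $t_\delta$ acts on $\ell$ as a generator of the group of deck transformations preserving $\tilde\delta$, and so has no fixed point. We may thus identify $\ell$ with $\R$ so that $t_\delta$ acts by $x\mapsto x+1$. This gives a homomorphism from the mapping class group to $\mathcal H$.

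Each $w_j$ has a fixed point in $\ell$. Indeed, $w_j$ is the identity on the component $Z$ of the complement of its twisting annuli which contains $\delta$, and $\chi(Z)<0$ by hypothesis. The lift of $w_j$ is then the identity on the lift of $Z$ containing $\tilde\delta$, and on its limit set. This set is infinite, so it meets $\ell$.

An element of $\mathcal H$ with a fixed point moves every point by less than $1$. Hence $f=t_\delta^m w_1\cdots w_s$ satisfies $f(x)-x\geq m-s$ for all $x$. The Milnor--Wood inequality gives $m-s<2h-1$, that is, $m\leq 2h-2+s$. The same argument applied to $f^{-1}$ bounds $-m$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:A}]
Consider the element \eqref{eq:relation} of $\Gamma_g^2$. Capping $\delta_2$ with a disk defines a homomorphism to $\Gamma_g^1$ which kills $t_{\delta_2}$ and sends every $t_{c_j}$ to $t_{\delta_1}$. It sends \eqref{eq:relation} to $t_{\delta_1}^{a_1}$. So Proposition~\ref{prop:MW}, with no multitwists, recovers the known bound
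\begin{equation}\label{eq:closed}
|a_1|\leq 2h-2 .
\end{equation}
If $s=0$, then $n=0$, and \eqref{eq:closed} and its analogue for $a_2$ are all we need. If $s\geq1$, apply Proposition~\ref{prop:MW} in $\Gamma_g^2$ itself, with $\delta=\delta_1$, with $w_j=t_{c_j}^{n_j}$ for $j<s$, and with $w_s=t_{c_s}^{n_s}t_{\delta_2}^{a_2-n}$. We obtain
\begin{equation}\label{eq:punctured}
|a_1-n|\leq 2h-2+s .
\end{equation}
The same holds for $a_2$. Adding \eqref{eq:closed} and \eqref{eq:punctured} gives $|n|\leq 4h-4+s$.
\end{proof}

\section{Surface bundles with sections in maximal contact}\label{sec:construction}

For Theorem~\ref{thm:A} to be sharp, \eqref{eq:closed} and \eqref{eq:punctured} must be equalities for the same pair of sections, with $a_1\geq0$ and $a_1-n<0$. Producing many intersection points is easy. The difficulty is to gather them in a few fibers. We will arrange for the two sections to agree on a subsurface of the base with few components, and to be disjoint elsewhere.

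\subsection{Bending a section along tori} \

Changing a section over an annulus by letting it run around a loop in the fiber is a known operation. Lee and Serv\'an \cite{LS}, for example, use it to produce infinitely many sections of a Lefschetz fibration. We will perform it along two transverse families of curves.

\begin{defn}
Let $X\to B$ be a surface bundle over a closed surface, with a smooth section $\sigma$. A \emph{bending system} for $\sigma$ consists of $r\geq1$ simple closed curves $\gamma_1,\dots,\gamma_r\subset B$ and tori $T_1,\dots,T_r\subset X$ such that:
\begin{enumerate}
\item the curves are transverse, any two meet at most once, and their intersection graph is a tree;
\item $T_i$ is a circle subbundle of $X|_{\gamma_i}$ which contains $\sigma(\gamma_i)$;
\item if $\gamma_i$ and $\gamma_j$ cross at $x$, then the circles of $T_i$ and $T_j$ in the fiber over $x$ meet only at $\sigma(x)$, and are transverse there.
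\end{enumerate}
The system is \emph{full} if $B$ has genus $h$, $r=2h$, and $B\setminus\bigcup\gamma_i$ is connected.
\end{defn}

\begin{lemma}\label{lem:bend}
Suppose that $[\sigma]^2=a$, and that $\sigma$ has a bending system with $r$ curves whose complement has $s$ components. Let $\nu$ be an integer with $|\nu|\leq r-1$ and $\nu\equiv r-1 \pmod 2$. Then $X$ has sections $S_1,S_2$ with at most $s$ common points such that
\[
[S_1]^2=[S_2]^2=a,\qquad [S_1]\cdot[S_2]=a+\nu .
\]
\end{lemma}

\begin{proof}
A tree is bipartite, so we can split the indices into sets $I_1$ and $I_2$ such that curves with indices in the same set are disjoint. Choose thin annular neighborhoods $N_i\cong\gamma_i\x[0,1]$ which meet only in squares around the crossings. Using a connection for which $\sigma$ is parallel, extend $T_i$ across $N_i$ to a circle subbundle containing $\sigma(N_i)$. If the annuli are thin enough, then over each square the two circles still meet only along $\sigma$. Since $T_i$ is a torus, we can identify the extended subbundle with $N_i\x\R/\Z$ so that $\sigma$ is the zero section.

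For $\lambda=1,2$, define $S_\lambda$ as follows. Over a point $(x,t)\in N_i$ with $i\in I_\lambda$, it is the point with coordinate $\eta_i t\in\R/\Z$, where $\eta_i=\pm1$ is to be chosen. Everywhere else it equals $\sigma$.

We first compute the intersection numbers. In homology,
\[
[S_\lambda]=[\sigma]+\sum_{i\in I_\lambda}[T_i],
\]
where the orientation of $T_i$ is reversed when $\eta_i$ changes sign. Pushing $T_i$ in the fiber direction normal to its circles makes it disjoint both from itself and from $\sigma$, so $[T_i]^2=[T_i]\cdot[\sigma]=0$. Tori over disjoint curves are disjoint. If $\gamma_i$ crosses $\gamma_j$, then $T_i$ and $T_j$ meet transversally in a single point, by condition (3). It follows that $[S_\lambda]^2=a$, and that $[S_1]\cdot[S_2]-a$ is a sum of $r-1$ signs $[T_i]\cdot[T_j]$, one for each edge of the tree. Choosing the $\eta_i$ one at a time, moving away from a root of the tree, we can prescribe all of these signs. We choose them to have sum $\nu$.

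Next we find where the two sections agree. Over the interior of $N_i$, $i\in I_\lambda$, the section $S_\lambda$ lies in the $i$-th circle subbundle and is different from $\sigma$. The other section either equals $\sigma$ there, or lies in a circle which meets the $i$-th circle only at $\sigma$. So the sections agree exactly over
\[
K=B\setminus\bigcup_i \operatorname{int}N_i ,
\]
a compact subsurface with corners which has $s$ components.

Let $K'$ be obtained by adding a thin collar to $K$. Over $K'$ the sections are close, and the fiberwise exponential map writes $S_2=\exp_{S_1}(v)$ for a small vertical vector field $v$ along $S_1$, with no zeros over $\partial K'$. Over a compact connected surface with boundary, a nowhere zero section of a plane bundle given on the boundary extends to a section with at most one zero. Replace $v$ by such an extension on each component of $K'$, scaled in the interior so that it remains small. This is a homotopy of $S_2$, after which the sections have at most $s$ common points.
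\end{proof}

\subsection{Maximal sections with full bending systems} \

From now on $Y$ denotes the surface $\Sigma_2^1$.

\begin{proposition}\label{prop:systems}
Let $h\geq1$.
\begin{enumerate}
\item[(i)] For every even $a$ with $|a|\leq 2h-2$, some $Y$--bundle over $\Sigma_h$ has a section of self-intersection $a$ with a full bending system.
\item[(ii)] If $g\geq2$ and $0\leq d(g-1)\leq h-1$, then the product bundle $\Sigma_h\x\Sigma_g\to\Sigma_h$ has a section of self-intersection $d(2g-2)$ with a full bending system.
\end{enumerate}
\end{proposition}

\begin{proof}
Reversing the orientation of the base changes the sign of the self-intersection, so we may ignore signs. We give three initial examples, and then two operations which produce all the others. Recall that a \emph{chain} is a sequence of curves in which consecutive curves meet once and the other pairs are disjoint. The complement of a chain of $2g$ curves in $\Sigma_g$ is a disk.

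\smallskip
\noindent\textit{Step 1: The constant section and the diagonal.}
Let $u_1,u_2$ be curves in the fiber which cross exactly once, at a point $p$, and let $\gamma_1,\gamma_2$ be a chain in the torus. The tori $\gamma_i\x u_i$ form a full system for the constant section $p$ of the product bundle over the torus. Its self-intersection is $0$.

If $\gamma_1,\dots,\gamma_{2g}$ is a chain in $\Sigma_g$, then the tori $\gamma_i\x\gamma_i$ form a full system for the diagonal of $\Sigma_g\x\Sigma_g$. Its self-intersection is $2-2g$.

\smallskip
\noindent\textit{Step 2: A twisted diagonal.}
We need an analogue of the diagonal with fiber $Y$. Let $P$ be a torus with two holes, with boundary curves $A_0$ and $A_1$. We obtain $Y$ from $P$ by attaching a band from $A_1$ to $A_0$ and adding a collar. Let $\alpha\subset P$ be an embedded arc from $A_0$ to $A_1$ which, together with the core of the band, forms an oriented simple closed curve $u$. Thus $u$ enters $P$ across $A_0$ and leaves it across $A_1$. Choose curves $\gamma_3,\gamma_4$ in the interior of $P$ which meet once, so that $\alpha$ meets $\gamma_3$ once and misses $\gamma_4$.

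Each $A_i$ crosses $u$ exactly once. Orient both so that the crossing is positive. By the classification of surfaces, there is an orientation-preserving diffeomorphism $\psi$ of $Y$, equal to the identity near $\partial Y$, with $\psi(u)=u$ and $\psi(A_1)=A_0$ as oriented curves. It carries a thin collar $C$ of $A_1$ lying outside $P$ to a collar of $A_0$ lying inside $P$. Define
\[
B=(P\cup C)\big/\big(x\sim\psi(x)\big),\qquad
X=\big((P\cup C)\x Y\big)\big/\big((x,y)\sim(\psi(x),\psi(y))\big),
\]
where the identifications are made for $x\in C$. Then $B$ is a closed oriented surface of genus two, and $X$ is a $Y$--bundle over it. The map $x\mapsto(x,x)$ descends to a section $\sigma$. The vertical tangent bundle along $\sigma$ is $TB$, so $[\sigma]^2=-2$.

Let $\gamma_1$ and $\gamma_2$ be the images of $A_1$ and $\alpha$ in $B$. The second is a closed curve because $\psi$ matches the endpoints of $\alpha$. Now $\gamma_1,\gamma_2,\gamma_3,\gamma_4$ is a chain. Let $T_1,\dots,T_4$ be the images in $X$ of
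\[
A_1\x A_1,\qquad \alpha\x u,\qquad \gamma_3\x\gamma_3,\qquad \gamma_4\x\gamma_4 .
\]
The second closes up to a torus since $\psi$ preserves $u$ and its orientation. Over the three crossings, the pairs of fiber circles are $(A_1,u)$, $(u,\gamma_3)$ and $(\gamma_3,\gamma_4)$, and each pair meets only at the point of $\sigma$. So this is a full system.

\smallskip
\noindent\textit{Step 3: Cyclic covers.}
Suppose that a full system over a base of genus $g_0\geq2$ is a chain $\gamma_1,\dots,\gamma_{2g_0}$. Pull back the bundle, the section and the tori to the $d$-fold cyclic cover of the base defined by intersection with $\gamma_1$ modulo $d$, where $d\geq1$. This cover has genus $h_0=d(g_0-1)+1$, and the self-intersection is multiplied by $d$.

The preimage of $\gamma_2$ is a single curve, and each other $\gamma_i$ has $d$ disjoint lifts. Discard all but one of the lifts of $\gamma_1$. There remain $2+d(2g_0-2)=2h_0$ curves. Any two meet at most once, and their intersection graph is a tree: the preimage of $\gamma_2$ is joined to one leaf and to the ends of $d$ chains. Before we discarded any curves, the complement consisted of $d$ disks arranged cyclically, with a lift of $\gamma_1$ between each disk and the next. Discarding $d-1$ of these lifts joins all the disks. So the new system is full.

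Applied to Step 2, this proves (i) for $|a|=2h-2$ and $h\geq2$. Applied to the diagonal, it proves (ii) for $d(g-1)=h-1$ and $d\geq1$. The case $h=1$ of both statements is in Step 1.

\smallskip
\noindent\textit{Step 4: Adding a handle.}
It remains to increase the base genus by one while keeping the self-intersection. Choose a point $y$ on a curve $\gamma$ of a full system, away from the crossings. Let $u$ be the circle over $y$ of the corresponding torus. It is nonseparating, by condition (3) at any crossing on $\gamma$. So there is a simple closed curve $u'$ in the same fiber which meets $u$ only at $\sigma(y)$, transversally.

Replace a small disk around $y$ by a one-holed torus $W$, and continue $\gamma$ through $W$ along a nonseparating arc. Pull everything back by a smooth map which collapses $W$ to $y$, is a diffeomorphism elsewhere, and carries each curve onto the corresponding old one. The map has degree one, so the self-intersection does not change, and a product bundle remains a product. Over $W$ the bundle is trivial and the section is constant.

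Choose curves $\gamma',\gamma''\subset W$ meeting once, so that the arc meets $\gamma'$ once and misses $\gamma''$. Add them to the system, with the tori $\gamma'\x u'$ and $\gamma''\x u$. Conditions (1)--(3) still hold. The arc and the two new curves cut $W$ into two disks, each adjacent to $\partial W$, so the complement stays connected. The new system is full.
\end{proof}

\subsection{Realizing the bounds} \

A $Y$--bundle extends to a $\Sigma_g$--bundle for any $g\geq2$, by embedding $Y$ in $\Sigma_g$ and extending the structure group by the identity. The next theorem therefore completes the proof of Theorem~\ref{thm:A}. It also shows that \eqref{eq:closed} and \eqref{eq:punctured} are the only constraints on two sections of the same even self-intersection which meet in at most one point.

\begin{theorem}\label{thm:realize}
Let $h\geq1$.
\begin{enumerate}
\item[(i)] If $a$ is even, $|a|\leq2h-2$ and $|n-a|\leq 2h-1$, then some $Y$--bundle over $\Sigma_h$ has two sections of self-intersection $a$ and intersection number $n$ with at most one common point.
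\item[(ii)] If $g\geq 2$, $0\leq d(g-1)\leq h-1$ and $|n-d(2g-2)|\leq 2h-1$, then $\Sigma_h\x\Sigma_g\to\Sigma_h$ has two sections of intersection number $n$ with at most one common point.
\item[(iii)] For every $s\geq1$, some $Y$--bundle over $\Sigma_h$ has two sections of self-intersection $2h-2$ and intersection number $4h-4+s$ with at most $s$ common points.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a full system from Proposition~\ref{prop:systems}. Lemma~\ref{lem:bend} applies to it with $s=1$ and with any odd $\nu$ such that $|\nu|\leq2h-1$. If we discard the curve at a leaf of the tree, the complement remains connected, and the lemma applies with any even $\nu$ such that $|\nu|\leq 2h-2$. This proves (i) and (ii).

For (iii), start with a full system with $a=2h-2$. Choose a curve at a leaf of the tree, and add $s-1$ nearby parallel copies of it, with parallel copies of its torus. Each copy adds one leaf to the tree and one component to the complement. We now have $2h+s-1$ curves and $s$ components. Apply Lemma~\ref{lem:bend} with $\nu=2h-2+s$.
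\end{proof}

\section{Commutator lengths in mapping class groups and braid groups}\label{sec:cl}

\subsection{The Dehn twist about two marked points} \

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We show that, for $h\geq1$, the element $t_c^n$ is a product of $h$ commutators if and only if $|n|\leq4h-3$. Since $t_c$ has infinite order, both formulas follow.

Suppose that $t_c^n$ is such a product. Cap the boundary of $\Sigma$ and forget the marked points outside $c$, to get a relation in $\Gamma_{g,2}$. The kernel of $\Gamma_g^2\to\Gamma_{g,2}$ is generated by $t_{\delta_1}$ and $t_{\delta_2}$. Lifting the relation, we see that some $t_{\delta_1}^{m_1}t_{\delta_2}^{m_2}t_c^n$ is a product of $h$ commutators in $\Gamma_g^2$. Proposition~\ref{prop:MW} gives $|m_1|\leq2h-1$. After capping $\delta_2$, it gives $|m_1+n|\leq 2h-2$. Hence $|n|\leq4h-3$.

For the converse we may assume that $0\leq n\leq4h-3$. Theorem~\ref{thm:realize}(i) applies with $a=2h-2$, and Lemma~\ref{lem:dictionary} shows that
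\begin{equation}\label{eq:main}
t_{\delta_1}^{\,2h-2-n}\;t_{\delta_2}^{\,2h-2-n}\;t_{c}^{\,n}
\quad\text{is a product of $h$ commutators}
\end{equation}
in the mapping class group of $Y^\circ$, where $c$ bounds a pair of pants with $\delta_1$ and $\delta_2$. Capping $\delta_1$ and $\delta_2$ with once-marked disks kills the first two factors. Finally, embed $Y$ with its two marked points in $\Sigma$, so that $c$ goes to the given curve and all the other marked points lie outside $Y$.
\end{proof}

\begin{remark}\label{rem:support}
The commutators just constructed are supported in a genus two subsurface. If several mapping classes are each a product of $h$ commutators, and these expressions are supported in pairwise disjoint subsurfaces, then their product is again a product of $h$ commutators. This is because $[x,y][x',y']=[xx',yy']$ when $x,y$ commute with $x',y'$. As in \cite{BKM}, we will use this to combine relations.
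\end{remark}

\subsection{Half twists} \

Let $G_{g,k}$ be the mapping class group of the closed surface $\Sigma_g$ with $k$ marked points which may be permuted. A half twist $\tau$ exchanging two of them satisfies $\tau^2=t_c$, with $c$ as in Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:half}
Let $g,k\geq2$ and $m=\lfloor\min(g,k)/2\rfloor$. In $G_{g,k}$ we have
\[
\frac1{4k}\leq\scl(\tau)\leq\frac1{8m}.
\]
In particular, $\scl(\tau)=1/(4k)$ when $k$ is even and $g\geq k$.
\end{theorem}

\begin{proof}
Choose $m$ disjoint copies of $Y$ in $\Sigma_g$, each containing exactly two marked points, and let $c_i$ bound a disk containing the $i$-th pair inside the $i$-th copy. By Theorem~\ref{thm:B} and Remark~\ref{rem:support}, $\scl(t_{c_1}\cdots t_{c_m})\leq1/4$. The twists $t_{c_i}$ commute and are conjugate to $t_c$ in $G_{g,k}$. So \eqref{eq:bavard} gives $\scl(t_{c_1}\cdots t_{c_m})=m\,\scl(t_c)=2m\,\scl(\tau)$, which proves the upper bound.

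Now suppose that $t_c^N$, $N\geq1$, is a product of $h$ commutators in $G_{g,k}$. This defines a homomorphism $\pi_1(\Sigma_h^1)\to G_{g,k}$. The kernel of its action on the marked points determines a regular cover of $\Sigma_h^1$, say of degree $D$. Since $t_c^N$ fixes every marked point, the cover has $D$ boundary components, and its genus $h'$ satisfies $2h'-2=D(2h-2)$. Hence some product $t_{e_1}^N\cdots t_{e_D}^N$ is a product of $h'$ commutators in $\Gamma_{g,k}$, where each curve $e_j$ bounds a disk containing two marked points. One of the marked points, say the first, lies in $r\geq2D/k$ of these disks.

Lift this relation to $\Gamma_g^k$, and let $\mu$ be the exponent of $t_{\delta_1}$ which appears. The other boundary twists can be included in the last multitwist, so Proposition~\ref{prop:MW} gives $|\mu|\leq 2h'-2+D$. After capping all the boundary components except $\delta_1$, it gives $|\mu+rN|\leq2h'-2$. Therefore
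\[
\frac{2D}{k}\,N\leq rN\leq 2(2h'-2)+D=D(4h-3).
\]
Thus $h\geq N/(2k)$, and $\scl(\tau)=\scl(t_c)/2\geq1/(4k)$.
\end{proof}

\subsection{Multitwists on a surface with two boundary components} \

\begin{theorem}\label{thm:multi}
Let $g\geq4$, and let $c\subset\Sigma_g^2$ bound a pair of pants with $\delta_1$ and $\delta_2$. For all integers $p,q,n$, we have in $\Gamma_g^2$
\[
\scl\big(t_{\delta_1}^p\,t_{\delta_2}^q\,t_c^n\big)=\tfrac12\max\big\{\,|p|,\ |q|,\ |p+n|,\ |q+n|\,\big\}.
\]
\end{theorem}

\begin{proof}
The group $\Gamma_g^2$ is perfect, so the left side is defined. Suppose that the $N$-th power of the multitwist is a product of $h\geq1$ commutators. Proposition~\ref{prop:MW}, applied before and after capping $\delta_2$, gives $N|p|\leq2h-1$ and $N|p+n|\leq2h-2$. The same holds with $q$ in place of $p$. So the left side is at least the right side.

The three twists commute, so by \eqref{eq:bavard} the left side extends to a seminorm in $(p,q,n)\in\R^3$. It is therefore enough to show that it is at most $1/2$ at the vertices of the polytope on which the maximum is at most $1$. In the coordinates $x=(p-q)/2$, $y=(p+q)/2$, $z=y+n$, this polytope is given by $|x|+\max(|y|,|z|)\leq1$. Its vertices are thus
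\[
(p,q,n)=\pm(1,1,0),\qquad \pm(1,-1,0),\qquad \pm(-1,-1,2).
\]

Taking $n=4h-4$ in \eqref{eq:main} shows that $(t_{\delta_1}^{-1}t_{\delta_2}^{-1}t_c^2)^{2h-2}$ is a product of $h$ commutators for every $h$. This settles the last pair. For the other vertices, choose disjoint genus two subsurfaces having $\delta_1$ and $\delta_2$, respectively, among their boundary components. By \cite[Theorem 2]{BKM}, $t_{\delta_i}^{\pm(2h-2)}$ is a product of $h$ commutators supported in the $i$-th subsurface. By Remark~\ref{rem:support}, $(t_{\delta_1}t_{\delta_2}^{\pm1})^{2h-2}$ is then a product of $h$ commutators as well.
\end{proof}

\subsection{Surface braid groups} \

Let $P_2(\Sigma_g)$ be the fundamental group of the space of ordered pairs of distinct points of $\Sigma_g$. Let $A\in P_2(\Sigma_g)$ be the full twist, in which one point circles the other once inside a disk.

\begin{theorem}\label{thm:braid}
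Let $g\geq2$ and $h\geq1$. The braid $A^n$ is a product of $h$ commutators in $P_2(\Sigma_g)$ if and only if
\[
|n|\leq 2h-1+(2g-2)\left\lfloor\frac{h-1}{g-1}\right\rfloor .
\]
In particular, $\scl(A)=1/4$.
\end{theorem}

\begin{proof}
An expression of $A^n$ as a product of $h$ commutators amounts to a pair of maps $\Sigma_h^1\to\Sigma_g$ which agree nowhere and trace out $A^n$ on the boundary. The boundary loop lies in a disk. Coning it off there gives maps $f_1,f_2\colon\Sigma_h\to\Sigma_g$ which agree in one point and have $L(f_1,f_2)=\pm n$. Conversely, two maps which agree in at most one point and have $L(f_1,f_2)=\pm n$ give such an expression, on removing a small disk from $\Sigma_h$.

Put $d=\lfloor(h-1)/(g-1)\rfloor$. Kneser's inequality \cite{Kn} states that every map $\Sigma_h\to\Sigma_g$ has degree at most $d$ in absolute value. So Corollary~\ref{cor:coin} shows that $|n|\leq 2h-1+d(2g-2)$ is necessary. Since $d(2g-2)\leq2h-2$, Theorem~\ref{thm:realize}(ii) realizes every $n$ from $0$ up to this bound, and negative $n$ follow by inversion. The bound is $4h+O(1)$ for fixed $g$, which gives the stable commutator length.
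\end{proof}

\begin{remark}
In terms of coincidence theory, the right side of the inequality in Theorem~\ref{thm:braid} is the largest absolute value that the index can take when two maps $\Sigma_h\to\Sigma_g$ have a single coincidence point.
\end{remark}

\end{document}
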